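\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\bS}{{\boldsymbol S}}
\newcommand{\cD}{\mathscr D}
\newcommand{\cT}{\mathscr T}
\newcommand{\fI}{\mathfrak I}
\newcommand{\La}{\Lambda_\alpha}
\newcommand{\ii}{{\rm i}}
\newcommand{\df}{\stackrel{\mathrm{def}}{=}}
\DeclareMathOperator{\Range}{Range}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[H\"older functions under perturbations of class $\bS_p$]
{H\"older functions of operators under perturbations of class $\bS_p$.
An elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aleksandrov and Peller proved that
$\|f(A)-f(B)\|_{\bS_{p/\alpha}}\le c\,\|f\|_{\La}\|A-B\|_{\bS_p}^\alpha$
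for self-adjoint $A$ and $B$, where $f$ is H\"older of order $\alpha\in(0,1)$
and $1<p<\infty$. We derive this theorem, and the singular value estimate
behind it, from a telescoping sum and the Cauchy--Schwarz inequality.
The function $f$ is never smoothed, and no Fourier analysis, entire functions
or theory of operator integrals are used. The proof covers unbounded operators
and gives explicit constants. It also applies to unitary operators and to
quasicommutators.
\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction}

This note concerns the main theorem of the paper \cite{AP2} by Aleksandrov and
Peller. Let $0<\alpha<1$ and $1<p<\infty$, and let $f$ belong to the H\"older
class $\La(\R)$. The theorem says that if $A$ and $B$ are self-adjoint and
$A-B\in\bS_p$, then $f(A)-f(B)\in\bS_{p/\alpha}$ and
\begin{equation}\label{main}
\|f(A)-f(B)\|_{\bS_{p/\alpha}}\le c(\alpha,p)\,\|f\|_{\La}\|A-B\|_{\bS_p}^\alpha .
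\end{equation}
Our aim is to prove it directly from the H\"older condition.

For positive operators and $f(x)=x^\alpha$, the inequality goes back to Birman,
Koplienko and Solomyak \cite{BKS}. Its Lipschitz counterpart fails for $p=1$,
by Farforovskaya's example \cite{F}, and holds for $1<p<\infty$, by the theorem
of Potapov and Sukochev \cite{PS}. The operator norm version of \eqref{main} was
obtained in \cite{AP1}. Nikol'skaya and Farforovskaya \cite{NF} gave another
proof of that version by means of Schur multipliers, with a constant of order
$(1-\alpha)^{-2}$.

The proof of \eqref{main} in \cite{AP2} rests on three earlier results: the
Littlewood--Paley description of $\La(\R)$, the Birman--Solomyak formula (see
\cite{BS}), and Peller's tensor product estimate \cite{Pe} for divided
differences of functions of exponential type. The last two give a Lipschitz
estimate for each Littlewood--Paley piece of $f$. Easier routes to such
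estimates were found later, through Bernstein's inequality for vector-valued
entire functions (\cite{AP3}, \cite[\S\,1.4]{AP5}) and through sampling series
\cite{APPS}. McDonald and Sukochev \cite{MS} obtained related H\"older
estimates with wavelets. Each of these approaches expands $f$ in regular pieces,
bounds the pieces by a theorem on function spaces, and proves an operator
Lipschitz estimate for them.

We need none of these three steps. On a vector whose spectrum with respect to
$B$ lies in a short interval, $f(B)$ is almost a scalar $f(a)$, and
$f(A)-f(a)$ can be factored by the functional calculus of $A$ alone. To add up
the contributions of the intervals, we compare each interval with its dyadic
parent.

In \S\,\ref{sa} we obtain in this way the inequality
\begin{equation}\label{sing}
s_j\big(f(A)-f(B)\big)\le\frac{36}{1-\alpha}\,\|f\|_{\La}
\Big(\frac1{j+1}\sum_{k=0}^js_k(A-B)\Big)^{\alpha},\qquad j\ge0 .
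\end{equation}
This is Theorem 5.4 of \cite{AP2} with an explicit constant, and Hardy's
inequality turns it into \eqref{main}. It also gives the other first order
estimates for $\La(\R)$ in \cite[\S\,5]{AP2}, including the weak type estimate
for $p=1$ and the estimate for quasinormed ideals. Unbounded operators, for
which \cite{AP2} defers the details to \cite{AP3}, are included. In
\S\,\ref{un} and \S\,\ref{qc} we adapt the proof to unitary operators and to
quasicommutators. The further topics of \cite{AP2}, such as Besov classes,
higher order differences and contractions, are not treated.

The preparation consists of a scalar lemma in \S\,\ref{ho}, standard facts on
singular values in \S\,\ref{id}, and a formula for $f(A)-f(B)$ in
\S\,\ref{su}.

Several ingredients are borrowed. Balancing a trace class term against a term
of small norm, and deducing everything from \eqref{sing}, follows \cite{AP2}.
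Lemma \ref{tr} is a case of the classical Cauchy--Schwarz criterion for Schur
multipliers. Successive refinement of spectral partitions occurs already in
the work of Birman and Solomyak (see \cite{BS} for both), and it is the
chaining device of probability theory. Square sums of difference quotients over
a lattice are used in \cite[\S\,6]{APPS} for functions of exponential type.
Discretizing a spectrum at the scale of the perturbation is also a known
device; compare \cite{NF} and the entropy estimates in \cite[\S\,11]{AP4}, whose
proofs I have not compared with this one in detail. What I have not found
elsewhere is the use of the differences in Lemma \ref{sc}, and the resulting
formula \eqref{rep}.

\section{\bf H\"older functions and dyadic intervals}\label{ho}

Throughout, $0<\alpha<1$, and $\La(\R)$ is the space of functions
$f:\R\to\mathbb C$ with
$$
\|f\|_{\La}\df\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^\alpha}<\infty .
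$$
(The seminorm used in \cite{AP2} is equivalent to this one.)

Fix $f$ with $\|f\|_{\La}\le1$ and a number $h>0$. For $n\ge0$, let $\cD_n$ be
the partition of $\R$ into the intervals $[k2^nh,(k+1)2^nh)$, $k\in\Z$, and let
$\cD=\bigcup_{n\ge0}\cD_n$. An interval $J\in\cD_n$ has left endpoint $a_J$,
length $|J|$, and a parent $J'\in\cD_{n+1}$ that contains it. Put
$$
z_J\df a_J+\ii|J|,\qquad
g_J(x)\df\frac{f(x)-f(a_J)}{x-z_J},\qquad
d_J\df g_J-g_{J'} .
$$

\begin{lem}\label{sc}
For every $I\in\cD_0$, we have $g_I=\sum_{J\supseteq I}d_J$ uniformly on $\R$.
Moreover,
\begin{equation}\label{sq}
\Big(\sum_{J\in\cD_n}|d_J(x)|^2\Big)^{1/2}\le5\,(2^nh)^{\alpha-1},
\qquad x\in\R,\quad n\ge0 .
\end{equation}
\end{lem}

\begin{proof}
Since $|x-z_J|$ dominates both $|x-a_J|$ and $|J|$, we have
$|g_J|\le|J|^{\alpha-1}$. This tends to $0$ as $|J|\to\infty$, so the series
telescopes to $g_I$. Next,
$$
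(x-z_J)\,d_J(x)=f(a_{J'})-f(a_J)+(z_J-z_{J'})\,g_{J'}(x).
$$
Here $|a_J-a_{J'}|\le|J|$ and $|z_J-z_{J'}|\le\sqrt2\,|J|$. Hence
$|d_J(x)|\le(1+\sqrt2)|J|^\alpha/|x-z_J|$. Finally, with $\ell=2^nh$,
\begin{equation}\label{po}
\sum_{J\in\cD_n}\frac1{|x-z_J|^2}
=\frac1{\ell^2}\sum_{k\in\Z}\frac1{1+(k-x/\ell)^2}\le\frac{1+\pi}{\ell^2},
\end{equation}
because the sum of a positive unimodal function over $\Z$ is at most its
maximum plus its integral. As $(1+\sqrt2)^2(1+\pi)<25$, this proves \eqref{sq}.
\end{proof}

\noindent{\bf Remark.} The sum $\sum_{J\in\cD_n}|g_J(x)|^2$ can diverge when
$\alpha\ge1/2$. Subtracting the parent cancels the growth of the numerator,
which is the reason for introducing $d_J$.

\section{\bf Singular values and operator ideals}\label{id}

For a bounded operator $K$ on Hilbert space and $j\ge0$, write
$$
s_j(K)\df\inf\{\|K-F\|:\rank F\le j\},\qquad
\sigma_j(K)\df\frac1{j+1}\sum_{k=0}^js_k(K).
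$$
The classes $\bS_p$ and $\bS_{p,\infty}$ are defined by the finiteness of
$\|K\|_{\bS_p}=\|\{s_j(K)\}\|_{\ell^p}$ and
$\|K\|_{\bS_{p,\infty}}=\sup_j(j+1)^{1/p}s_j(K)$; see \cite{GK} for background.
The definitions give
\begin{equation}\label{xy}
s_j(X+Y)\le\|X\|+s_j(Y)\le\|X\|+\frac{\|Y\|_{\bS_1}}{j+1}.
\end{equation}
In the other direction, for each $j$ we can write
\begin{equation}\label{split}
K=K_0+K_1,\qquad\|K_0\|\le\sigma_j(K),\qquad
\|K_1\|_{\bS_1}\le(j+1)\sigma_j(K).
\end{equation}
Indeed, take the polar decomposition $K=W|K|$ and put $K_1=W(|K|-s_j(K))_+$.
Then $\|K-K_1\|\le s_j(K)$, and $s_k(K_1)=(s_k(K)-s_j(K))_+$ vanishes for
$k\ge j$.

Hardy's inequality \cite[Theorem 326]{HLP}, applied to
$s_0(K),\dots,s_l(K),0,0,\dots$, gives
\begin{equation}\label{hardy}
\sum_{j=0}^l\sigma_j(K)^p\le\Big(\frac p{p-1}\Big)^p\sum_{j=0}^ls_j(K)^p,
\qquad1<p<\infty .
\end{equation}

The rest of this section is used only in Theorem \ref{ideal}. Let $\fI$ be a
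quasinormed ideal on a separable Hilbert space, that is, an operator ideal
complete in a quasinorm such that $\|XKY\|_\fI\le\|X\|\,\|K\|_\fI\|Y\|$. Such a
quasinorm depends monotonically on the singular values. Let $\beta_{\fI,d}$ be
the quasinorm on $\fI$ of the map $K\mapsto K\oplus\dots\oplus K$ ($d$ copies).
The upper Boyd index of $\fI$ is
$\beta_\fI=\lim_{d\to\infty}\log\beta_{\fI,d}/\log d$. Let $C_\fI$ be the least
constant in the inequality
\begin{equation}\label{boyd}
\big\|\diag\{\sigma_j(K)\}_{j\ge0}\big\|_\fI\le C_\fI\|K\|_\fI,\qquad K\in\fI .
\end{equation}
Boyd's classical argument shows that $C_\fI<\infty$ if $\beta_\fI<1$. Namely,
$$
\sigma_j(K)=\int_0^1s_{\lfloor(j+1)t\rfloor}(K)\,dt
\le\sum_{k\ge1}2^{-k}s_{\lfloor j/2^k\rfloor}(K).
$$
The $k$th term defines a diagonal operator of quasinorm at most
$2^{-k}\beta_{\fI,2^k}\|K\|_\fI$. These bounds decay geometrically. By the
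Aoki--Rolewicz theorem, some positive power of an equivalent quasinorm is
subadditive, so the series converges in $\fI$ and \eqref{boyd} follows.

\section{\bf Dyadic operator sums}\label{su}

We keep $f$ and $h$ from \S\,\ref{ho}. Let $A$ and $B$ be self-adjoint
operators, possibly unbounded, and let $E$ be the spectral measure of $B$. For
a bounded operator $X$, put
$$
\cT(X)\df\sum_{J\in\cD}d_J(A)\,X\,E(J).
$$

\begin{lem}\label{tr}
The series converges in the weak operator topology. With
$M\df10h^{\alpha-1}/(1-\alpha)$, we have
$$
\|\cT(X)\|\le M\|X\|\qquad\text{and}\qquad
\|\cT(X)\|_{\bS_1}\le M\|X\|_{\bS_1}.
$$
\end{lem}

\begin{proof}
Let $u$ and $v$ be vectors. By \eqref{sq} and the spectral theorem,
$$
\sum_{J\in\cD_n}\|d_J(A)u\|^2\le25(2^nh)^{2\alpha-2}\|u\|^2,\qquad
\sum_{J\in\cD_n}\|E(J)v\|^2=\|v\|^2 .
$$
Apply the Cauchy--Schwarz inequality for each $n$ and sum over $n$. Since
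$1-2^{\alpha-1}\ge(1-\alpha)/2$, we get
\begin{equation}\label{cs}
\sum_{J\in\cD}\|d_J(A)u\|\,\|E(J)v\|\le M\|u\|\,\|v\|.
\end{equation}
As $d_J(A)$ is normal,
$|(d_J(A)XE(J)v,u)|\le\|X\|\,\|d_J(A)u\|\,\|E(J)v\|$. Thus \eqref{cs} gives the
convergence and the first bound. If $X=(\,\cdot\,,v)u$, then the left-hand side
of \eqref{cs} equals $\sum_J\|d_J(A)XE(J)\|_{\bS_1}$. This is the second bound
for operators of rank one, and the Schmidt expansion extends it to $\bS_1$.
\end{proof}

Define two functions on $\R$ by
$$
\varphi(y)\df y-z_I,\qquad\psi(y)\df f(a_I)-f(y)\qquad
\text{for }y\in I\in\cD_0 .
$$
Then $\|\varphi(B)\|\le\sqrt2\,h$ and $\|\psi(B)\|\le h^\alpha$.

\begin{lem}\label{fo}
If $A=B+K$ with $K$ bounded, then
\begin{equation}\label{rep}
f(A)-f(B)=\cT\big(K+\varphi(B)\big)+\psi(B)
\end{equation}
on the domain of $f(B)$, which is contained in the domain of $f(A)$.
\end{lem}

\begin{proof}
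Let $I\in\cD_0$ and $v\in\Range E(I)$. Then $v$ lies in the common domain of
$A$ and $B$, and $(K+\varphi(B))v=(A-z_I)v$. Also, $E(J)v=v$ if $J\supseteq I$,
and $E(J)v=0$ for all other $J\in\cD$. By Lemma \ref{sc},
$$
\cT\big(K+\varphi(B)\big)v=\sum_{J\supseteq I}d_J(A)(A-z_I)v
=g_I(A)(A-z_I)v=f(A)v-f(a_I)v .
$$
Adding $\psi(B)v=f(a_I)v-f(B)v$, we obtain \eqref{rep} on $v$.

For any $v$ in the domain of $f(B)$, the identity therefore holds on
$v_N=E([-Nh,Nh))v$. It passes to the limit, because $v_N\to v$,
$f(B)v_N\to f(B)v$, and $f(A)$ is closed.
\end{proof}

In particular, $f(A)-f(B)$ extends to a bounded operator, which we denote in
the same way.

\section{\bf Self-adjoint operators. The main estimates}\label{sa}

In this section $f\in\La(\R)$, and $A$ and $B$ are self-adjoint operators with
$A=B+K$, where $K$ is bounded. We put $c_\alpha\df36/(1-\alpha)$.

\begin{thm}\label{key}
For every $j\ge0$,
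$$
s_j\big(f(A)-f(B)\big)\le c_\alpha\|f\|_{\La}\,\sigma_j(A-B)^\alpha .
$$
\end{thm}

\begin{proof}
We may assume that $\|f\|_{\La}=1$ and $K\ne0$. Take $h=\sigma_j(K)$ and split
$K$ as in \eqref{split}. By Lemma \ref{fo},
$$
f(A)-f(B)=\Big(\cT\big(K_0+\varphi(B)\big)+\psi(B)\Big)+\cT(K_1).
$$
By Lemma \ref{tr}, the first summand has norm at most
$(1+\sqrt2)Mh+h^\alpha$, and the second has trace norm at most $(j+1)Mh$. Now
\eqref{xy} gives
$$
s_j\big(f(A)-f(B)\big)\le(2+\sqrt2)Mh+h^\alpha\le c_\alpha h^\alpha,
$$
as required.
\end{proof}

\begin{thm}\label{weak}
Let $1\le p<\infty$ and $0\le j\le l$. Then
$$
s_j\big(f(A)-f(B)\big)\le c_\alpha\|f\|_{\La}(j+1)^{-\alpha/p}
\Big(\sum_{k=0}^ls_k(A-B)^p\Big)^{\alpha/p}.
$$
In particular, if $A-B\in\bS_1$, then
$$
\|f(A)-f(B)\|_{\bS_{1/\alpha,\infty}}
\le c_\alpha\|f\|_{\La}\|A-B\|_{\bS_1}^\alpha .
$$
\end{thm}

\begin{proof}
By convexity, $\sigma_j(K)^p\le(j+1)^{-1}\sum_{k=0}^js_k(K)^p$. Insert this in
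Theorem \ref{key}.
\end{proof}

\begin{thm}\label{ideal}
Let $\fI$ be a quasinormed ideal with $\beta_\fI<1$, and let $A-B\in\fI$. Then
$|f(A)-f(B)|^{1/\alpha}\in\fI$ and
$$
\big\|\,|f(A)-f(B)|^{1/\alpha}\big\|_\fI
\le C_\fI\big(c_\alpha\|f\|_{\La}\big)^{1/\alpha}\|A-B\|_\fI .
$$
\end{thm}

\begin{proof}
Raise the inequality of Theorem \ref{key} to the power $1/\alpha$ and use
\eqref{boyd}.
\end{proof}

We arrive at the main theorem.

\begin{thm}\label{sp}
Let $1<p<\infty$. For every $l\ge0$,
$$
\sum_{j=0}^ls_j\big(f(A)-f(B)\big)^{p/\alpha}
\le\big(c_\alpha\|f\|_{\La}\big)^{p/\alpha}\Big(\frac p{p-1}\Big)^p
\sum_{j=0}^ls_j(A-B)^p .
$$
If $A-B\in\bS_p$, then $f(A)-f(B)\in\bS_{p/\alpha}$ and
$$
\|f(A)-f(B)\|_{\bS_{p/\alpha}}
\le\frac{36}{1-\alpha}\Big(\frac p{p-1}\Big)^\alpha
\|f\|_{\La}\|A-B\|_{\bS_p}^\alpha .
$$
\end{thm}

\begin{proof}
Raise the inequality of Theorem \ref{key} to the power $p/\alpha$, sum over
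$j\le l$, and use \eqref{hardy}. Then let $l\to\infty$.
\end{proof}

\noindent{\bf Remark.} The restriction $p>1$ is necessary, as the rank one
examples in \cite[\S\,9]{AP2} show.

\section{\bf Unitary operators}\label{un}

For a function on the unit circle $\T$, we define $\|f\|_{\La}$ using the
distance $|\zeta-\tau|$.

\begin{thm}\label{uni}
There is an absolute constant $c$ such that for $f\in\La(\T)$, unitary
operators $U$ and $V$, and $j\ge0$,
$$
s_j\big(f(U)-f(V)\big)\le\frac c{1-\alpha}\,\|f\|_{\La}\,\sigma_j(U-V)^\alpha .
$$
\end{thm}

\begin{proof}
Let $\|f\|_{\La}=1$ and write $V=\int_{[0,2\pi)}e^{\ii y}\,dE(y)$. Keep only
those $J\in\cD$ that meet $[0,2\pi)$, and put
$$
\zeta_J=e^{\ii a_J},\qquad z_J=(1+|J|)\zeta_J,\qquad
g_J(\zeta)=\frac{f(\zeta)-f(\zeta_J)}{\zeta-z_J},\qquad d_J=g_J-g_{J'} .
$$
For $\zeta\in\T$ we have $|\zeta-z_J|^2=|J|^2+(1+|J|)|\zeta-\zeta_J|^2$. Also,
$|\zeta_J-\zeta_{J'}|\le|J|$ and $|z_J-z_{J'}|\le4|J|$. The computation in
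Lemma \ref{sc} now gives $|g_J|\le|J|^{\alpha-1}$ and
$|d_J(\zeta)|\le5|J|^\alpha/|\zeta-z_J|$. If $\zeta=e^{\ii x}$ with
$0\le x<2\pi$, then
$$
|\zeta-\zeta_J|\ge\frac2\pi\min_{m=0,\pm1}|x+2\pi m-a_J| .
$$
Applying \eqref{po} at the three points $x+2\pi m$, we obtain \eqref{sq}, and
hence Lemma \ref{tr} for $\cT(X)=\sum_Jd_J(U)XE(J)$, with larger absolute
constants.

For $y\in I\cap[0,2\pi)$, $I\in\cD_0$, put $\varphi(e^{\ii y})=e^{\ii y}-z_I$
and $\psi(e^{\ii y})=f(\zeta_I)-f(e^{\ii y})$. Then $|\varphi|\le2h$ and
$|\psi|\le h^\alpha$. Evaluating on each $\Range E(I)$ as in Lemma \ref{fo}, we
find that
$$
f(U)-f(V)=\cT\big(U-V+\varphi(V)\big)+\psi(V).
$$
The proof ends as that of Theorem \ref{key}, with $K=U-V$.
\end{proof}

\section{\bf Quasicommutators}\label{qc}

\begin{thm}\label{quasi}
Let $f\in\La(\R)$, let $A$ and $B$ be bounded self-adjoint operators, and let
$Q$ be a bounded operator. Then for every $j\ge0$,
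$$
s_j\big(f(A)Q-Qf(B)\big)
\le c_\alpha\|f\|_{\La}\|Q\|^{1-\alpha}\sigma_j(AQ-QB)^\alpha .
$$
\end{thm}

\begin{proof}
By homogeneity, assume that $\|f\|_{\La}=\|Q\|=1$. Put $K=AQ-QB$. If $K=0$,
then $f(A)Q=Qf(B)$. Otherwise take $h=\sigma_j(K)$ and use the notation of
\S\,\ref{su}. For $I\in\cD_0$ and $v\in\Range E(I)$, we have
$(K+Q\varphi(B))v=(A-z_I)Qv$. The computation in Lemma \ref{fo} therefore gives
$$
f(A)Q-Qf(B)=\cT\big(K+Q\varphi(B)\big)+Q\psi(B),
$$
and the estimates in the proof of Theorem \ref{key} apply unchanged.
\end{proof}

Theorems \ref{weak}--\ref{sp} used only the conclusion of Theorem \ref{key}.
Their analogs for unitary operators and for quasicommutators thus follow from
Theorems \ref{uni} and \ref{quasi}.

\end{document}
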